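\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\unif}{\mathcal{U}}
\newcommand{\ergo}{\mathcal{E}}
\newcommand{\uniq}{\mathcal{I}}
\newcommand{\e}{\varepsilon}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\dec}{\mathrm{dec}}

\title{Ergodicity of Probabilistic Cellular Automata:\\ Uniformity and Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A probabilistic cellular automaton (PCA) is ergodic if its law converges to the same limit from every initial configuration. Marcovici, Sablik and Taati conjectured that the convergence is then uniform in the initial configuration, as it is for deterministic automata. We disprove this with a one-dimensional nearest-neighbour PCA on four states, and observe that the conjecture does hold under positive rates. We then determine the complexity of the ergodicity problem, which was known to be undecidable. It is $\Pi^1_1$-complete, even for one-dimensional two-state PCA with a unique invariant measure, whereas uniform ergodicity is $\Pi^0_2$. The same construction gives a non-ergodic PCA that converges to one and the same limit from every recursive configuration.
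\end{abstract}

\section{Introduction}

Probabilistic cellular automata were developed from the 1960s on as models of large networks of unreliable components~\cite{toombook}. Each cell of a lattice carries one of finitely many states. At each time step all cells draw new states independently, with probabilities that depend on a few neighbouring cells. This defines a Markov chain on the space of configurations.

The basic question about such a chain is whether it forgets where it started. There are three standard ways to make this precise, which give three classes:
\begin{itemize}
\item $\uniq$, the PCA with a unique invariant measure;
\item $\ergo$, the ergodic PCA, whose law converges to that measure from every initial configuration;
\item $\unif$, the uniformly ergodic PCA, for which the convergence is uniform in the initial configuration.
\end{itemize}
We have $\unif\subseteq\ergo\subseteq\uniq$. Chassaing and Mairesse~\cite{CM} answered a question of Toom by showing that the second inclusion is strict, and T\"orm\"a~\cite{torma} later gave a deterministic example. The first inclusion behaves differently. A deterministic automaton is ergodic only if it is nilpotent, and hence uniformly ergodic. This rests on theorems of Guillon and Richard~\cite{GR} in dimension 1 and of Salo~\cite{salo} in any dimension (see also~\cite{BMM}). The usual proofs of ergodicity for noisy automata also give uniformity~\cite{MST,MaST}. Marcovici, Sablik and Taati~\cite{MST} asked whether $\ergo=\unif$, and conjectured that it is so.

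Our first contribution is a counterexample (section~\ref{sec:example}). Some of its transition probabilities vanish, and this cannot be avoided: the conjecture is true for PCA with positive rates (proposition~\ref{prop:support}).

Our second contribution measures the gap between the two classes. Ergodicity is undecidable by results of Kurdyumov (see~\cite{toombook}) and Toom~\cite{toom}. Bu\v{s}i\'c, Mairesse and Marcovici~\cite{BMM} deduced from Kari's theorem on nilpotency~\cite{kari} that it is undecidable even for deterministic automata. These are lower bounds at the level of the halting problem. We show in section~\ref{sec:complexity} that $\ergo$ is $\Pi^1_1$-complete, although it lies between two $\Pi^0_2$ classes. Thus no condition expressible in first-order arithmetic characterises ergodicity. To our knowledge, no lower bound beyond the arithmetical hierarchy was known.

The method comes from Sablik and Theyssier~\cite{ST}, who separated non-sensitivity from the existence of equicontinuous points in two steps. They first build an automaton that has a witness at every scale, namely a large obstacle, but in which witnesses cannot be fitted together into one configuration. They then allow the fitting exactly when a given tile set tiles the plane. We follow both steps. Our witnesses are signals that reach the origin at a late, prescribed time. Randomness takes the place of planar geometry in making them incompatible, and an infinite branch of a tree takes the place of the tiling.

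Three other ingredients are borrowed. Coalescing random walks were used in~\cite{CM} to make defects disappear. Counter machines simulated by a bounded number of particles are classical (see for instance~\cite{SaT}). The link between infinite branches and events that recur infinitely often is the one behind Harel's results on recurring dominoes~\cite{harel}.

\section{Definitions}

Let $\A$ be a finite set, and give $\A^{\Z^d}$ the product topology. A \emph{cylinder} is a set of configurations defined by fixing the states of finitely many cells. A \emph{PCA} is given by a finite set $V\subset\Z^d$ and a map $f$ from $\A^V$ to the probability measures on $\A$. Its transition kernel is
\[P(x,\cdot)=\bigotimes_{i\in\Z^d}f\bigl((x_{i+v})_{v\in V}\bigr).\]
For a cylinder $C$, the number $P^t(x,C)$ depends on finitely many cells of $x$, so it is continuous in $x$. By compactness there is always an invariant probability measure.

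$\bullet$ $P$ is \emph{ergodic} if there is a probability measure $\pi$ such that $P^t(x,C)\to\pi(C)$ for every $x$ and every cylinder $C$. By dominated convergence, $\mu P^t$ then tends to $\pi$ for every initial law $\mu$, and $\pi$ is the only invariant measure.

$\bullet$ $P$ is \emph{uniformly ergodic} if moreover $\sup_x|P^t(x,C)-\pi(C)|\to0$ for every cylinder $C$.

$\bullet$ $P$ has \emph{positive rates} if every measure $f(u)$ gives positive mass to every state.

Our PCA are one-dimensional and are described in terms of \emph{objects} of finitely many sorts. A cell holds at most one object of each sort. The state of an empty cell is $0$, and $\delta_0$ is the Dirac measure on the empty configuration.

Some sorts are \emph{species of walkers}. A species has two possible steps, integers $a<b$, and each walker records its next step in the state of its cell. In one update every walker makes its recorded step, and walkers of the same species that arrive in the same cell merge. The rule may also create and remove walkers, as a deterministic local function of the current configuration. Each walker present after the update then draws its next step with a fair coin. These coins are the only randomness, so cells are indeed updated independently.

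A sort of object \emph{fades from $x$} if, for the chain started at $x$ and for every cell $i$, the probability that $i$ holds such an object at time $t$ tends to $0$. It \emph{fades on average} if this probability tends to $0$ in Ces\`aro mean. If all sorts fade from $x$, then $P^t(x,\cdot)\to\delta_0$.

In decision problems, transition probabilities are rational and completeness is for many-one reductions. A \emph{tree} is a prefix-closed set of finite sequences of natural numbers. We use two theorems of Kleene~\cite[Chapter~16]{rogers}. First, there is a uniformly recursive sequence of trees $(T_e)$ such that $\{e: T_e\text{ has no infinite branch}\}$ is $\Pi^1_1$-complete. Second, some recursive tree has infinite branches but no hyperarithmetical one.

\section{An Ergodic PCA Without Uniform Convergence}
\label{sec:example}

The PCA $F$ of this section has two sorts of objects:
\begin{itemize}
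\item \emph{signals}, which move left at speed exactly $1$;
\item \emph{dust}, a species of walkers with steps $0$ and $1$. A signal leaves a grain of dust in each cell it quits, and is destroyed when it runs into a grain.
\end{itemize}
Formally, the states are $0$, $S$, $D_0$ and $D_1$, where $D_a$ is a grain whose next step is $a$. The new state of cell $i$ is determined as follows:
\begin{enumerate}
\item if $x_i\in\{S,D_0\}$ or $x_{i-1}=D_1$, it is $D_0$ or $D_1$ with probability $1/2$ each;
\item otherwise, if $x_i=0$ and $x_{i+1}=S$, it is $S$;
\item otherwise it is $0$.
\end{enumerate}

A signal never meets its own dust, so it can cross any distance in a known time.

\begin{proposition}
\label{prop:notunif}
$F$ is not uniformly ergodic.
\end{proposition}
\begin{proof}
The measure $\delta_0$ is invariant, so it is the only possible limit. Start with one signal in cell $n$ and nothing else. By induction, at time $t$ the signal is in cell $n-t$ and all cells on its left are empty. Hence cell $0$ is in state $S$ at time $n$ with probability $1$.\qed
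\end{proof}

The first lemma says that walkers become rare wherever they are not replenished. It applies to all our constructions and is proved in appendix~\ref{app:fade}.

\begin{lemma}
\label{lem:fade}
Suppose that the walkers of some species are created only within a bounded distance of certain objects, called sources, present one step earlier. If the sources fade from $x$, then so do the walkers. The same holds for fading on average.
\end{lemma}

One would like to contradict ergodicity by placing infinitely many of the signals of proposition~\ref{prop:notunif} in one configuration. This fails, however far apart they are placed.

\begin{lemma}
\label{lem:shield}
From any initial configuration of $F$, almost surely, each cell holds a signal only finitely many times.
\end{lemma}
\begin{proof}
Signals are never created, so we may assume that some cell $p$ holds one at time $0$. At time $1$ there is a grain in cell $p$. Follow it through its mergers, and let $g_t$ be its position. Grains are never removed and their steps are fair coins, so $g_t\to+\infty$ almost surely.

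Signals that start at or to the left of $p$ are in cells $\le p-t$ at time $t$. We claim that any other signal is in a cell $>g_t$ at every time $t\ge1$ at which it exists. This is true at time $1$, since a signal starting at $p+1$ disappears at once. Suppose that a signal is in cell $q>g_t$ at time $t$. If $q=g_t+1$, it disappears because cell $q-1$ is not empty. If $q=g_t+2$ and the grain is $D_1$, it disappears because case 1 applies to cell $q-1$. In all other cases $q-1>g_{t+1}$. This proves the claim.

Every cell eventually lies in the interval $(p-t,g_t]$, which contains no signal.\qed
\end{proof}

\begin{proposition}
\label{prop:ergodic}
$F$ is ergodic.
\end{proposition}
\begin{proof}
By lemma~\ref{lem:shield} and bounded convergence, signals fade from every configuration. By lemma~\ref{lem:fade}, so does dust. Hence $F^t(x,\cdot)\to\delta_0$ for all $x$.\qed
\end{proof}

So $\ergo\neq\unif$. In this example the slow initial configurations lie outside the support of the invariant measure. This is always so, by a Baire category argument in the spirit of Jamison's work on irreducible Markov operators~\cite{jamison}.

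\begin{proposition}
\label{prop:support}
For an ergodic PCA of any dimension, the convergence is uniform on the support of the invariant measure. In particular, every ergodic PCA with positive rates is uniformly ergodic.
\end{proposition}
\begin{proof}
Let $Y$ be the support of $\pi$. If $W$ is a cylinder with $\pi(W)=0$, the continuous function $P(\cdot,W)$ has $\pi$-integral $0$, so it vanishes on $Y$. Therefore a chain started in $Y$ stays in $Y$.

Fix a cylinder $C$ and $\e>0$. The closed sets
\[Y_N=\{x\in Y: |P^t(x,C)-\pi(C)|\le\e\text{ for all }t\ge N\}\]
cover $Y$. By Baire's theorem, there are $N$ and a cylinder $W$ such that $\emptyset\ne W\cap Y\subseteq Y_N$. Put $c=\pi(W)/2>0$. For each $x$ there is $t$ with $P^t(x,W)>c$, and this inequality persists near $x$. By compactness there is $M$ such that, from any configuration, the chain visits $W$ within $M$ steps with probability at least $c$. Applying the strong Markov property at the first visit to $W$, we get
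\[|P^t(x,C)-\pi(C)|\le\e+(1-c)^k\qquad\text{for all }x\in Y\text{ and }t\ge kM+N.\]
This proves the first statement. Under positive rates, every cylinder has positive $\pi$-measure, so $Y$ is the whole space.\qed
\end{proof}

\section{Undecidability of Ergodicity Revisited}
\label{sec:complexity}

We now let a tree decide whether infinitely many signals can be fitted together. This leads to the following theorem.

\begin{theorem}
\label{theo:main}
In every dimension $d\ge1$:
\begin{enumerate}
\item the classes $\unif$ and $\uniq$ are $\Pi^0_2$;
\item the classes $\ergo$ and $\ergo\setminus\unif$ are $\Pi^1_1$-complete;
\item the class $\uniq\setminus\ergo$ is $\Sigma^1_1$-complete.
\end{enumerate}
Hardness already holds for two-state PCA with transition probabilities in $\{0,\frac12,1\}$ whose only invariant measure is $\delta_0$.
\end{theorem}

We begin with the upper bounds.

\begin{proposition}
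\label{prop:upper}
The classes $\unif$ and $\uniq$ are $\Pi^0_2$, and $\ergo$ is $\Pi^1_1$.
\end{proposition}
\begin{proof}
The number $P^t(x,C)$ is a rational computable from finitely many cells of $x$. Its oscillation, that is, its maximum over $x$ minus its minimum, is therefore computable. The intervals $[\min_xP^t(x,C),\max_xP^t(x,C)]$ are nested, and they contain $\pi(C)$ for any invariant measure $\pi$. So $P\in\unif$ if and only if, for all $C$ and $n$, there is $t$ such that the oscillation is at most $1/n$.

The same condition on the averages $A_t(x,C)=\frac1t\sum_{s<t}P^s(x,C)$ characterises $\uniq$. If it holds, any two invariant measures differ by at most $1/n$ on $C$. If it fails for some $C$ and $n$, choose $x^t$ and $y^t$ with $A_t(x^t,C)-A_t(y^t,C)>1/n$. Along a common subsequence, $A_t(x^t,\cdot)$ and $A_t(y^t,\cdot)$ converge to two distinct invariant measures.

Finally, fix a constant configuration $y$. An ergodic $P$ satisfies
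\[\forall x\ \forall C\ \forall n\ \exists s\ge n\ \forall t\ge s:\quad |P^t(x,C)-P^s(y,C)|\le 1/n.\]
Conversely, this $\Pi^1_1$ condition with $x=y$ shows that $P^t(y,C)$ converges. For general $x$ it then shows that $P^t(x,C)$ has the same limit. Integrating against an invariant measure $\pi$ identifies the limit as $\pi(C)$.\qed
\end{proof}

All the lower bounds come from one reduction.

\begin{proposition}
\label{prop:reduction}
From an index of a recursive tree $T$ one can compute a one-dimensional PCA $\Phi(T)$ such that:
\begin{enumerate}
\item $\delta_0$ is its only invariant measure;
\item it is not uniformly ergodic;
\item it is ergodic if and only if $T$ has no infinite branch.
\end{enumerate}
\end{proposition}

We build $\Phi(T)$ as a PCA $G$ followed by a shift of two cells to the left. Thus cell $i$ of $\Phi(T)$ at time $t$ is cell $i+2t$ of $G$, and an object at rest for $G$ travels like a signal of $F$. The PCA $G$ has two components:
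\begin{itemize}
\item a deterministic \emph{machine}, which may erase a signal each time it goes one level deeper in $T$;
\item a random \emph{alarm}, which goes off when two particles of the same kind coexist for too long.
\end{itemize}

\paragraph{The machine.}
Its objects are called \emph{particles}. The kinds of particles are the signal, the head, and pebbles numbered $0,\dots,m$. Signals and pebble $0$ never move. If pebble $0$ is in cell $z$ and pebble $j$ is in cell $z+c_j$ with $c_j\ge0$, we regard $c_j$ as the value of a counter. A program uses the usual instructions: increment a counter, decrement it (with no effect on $0$), and test it for $0$. Two more instructions refer to $c_1$: test whether cell $z+c_1$ holds a signal, and erase the signal there.

The head has two control states, $(I,\mathrm{back})$ and $(I,\mathrm{out})$, for each instruction $I$ of the program. Let $c_j$ be the counter to which $I$ refers. In state $(I,\mathrm{back})$ the head walks left until it stands on pebble $0$. There it sees whether pebble $j$ is in the same cell, so it settles a zero test, or the decrement of a zero counter, on the spot. Otherwise it enters state $(I,\mathrm{out})$ and walks right until it stands on pebble $j$. It then moves this pebble by one cell, looks for a signal, or erases the signal, as $I$ requires. In all cases it ends in state $(I',\mathrm{back})$, where $I'$ is the next instruction. No particle moves by more than one cell per step.

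Fix a recursive bijection between $\N$ and the finite sequences, in which $0$ codes the empty sequence. The program uses $c_1$, $c_2$ and some auxiliary counters:
\begin{enumerate}
\item[(P1)] increment and then decrement every counter, and empty the auxiliary ones;
\item[(P2)] increment $c_1$, and repeat until cell $z+c_1$ holds a signal;
\item[(P3)] let $e$ be the exponent of $2$ in $c_1$; if $e$ codes a node of $T$ that extends the sequence coded by $c_2$ by one term, set $c_2:=e$, and otherwise loop forever;
\item[(P4)] erase the signal in cell $z+c_1$ and go to (P1).
\end{enumerate}
Counter programs compute all recursive functions~\cite{minsky}. So (P3) can be written, effectively from an index of $T$, with the usual instructions only and in such a way that it restores $c_1$.

The machine cannot be fooled by a bad initial state.

\begin{lemma}
\label{lem:machine}
Run the machine from any arrangement consisting of one head, at most one pebble of each number, and any set of signals. If it erases infinitely many signals, then $T$ has an infinite branch that is recursive in the arrangement.
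\end{lemma}
\begin{proof}
After the first erasure the head is at the beginning of (P1). To erase again it must complete (P1). So it finds pebble $0$, and then finds every other pebble at or to the right of pebble $0$. From then on all counters are well defined and the program is executed faithfully. Between two erasures, $c_2$ is replaced by the code of a node of $T$ that extends the previous sequence. These nodes define an infinite branch, which we compute by simulating the run.\qed
\end{proof}

\paragraph{The alarm.}
For each kind $\kappa$ of particle there is a species of walkers, \emph{$\kappa$-dust}, with steps $-3$ and $-2$. One more species, \emph{fire}, has steps $3$ and $4$. An update of $G$ is defined as follows, the conditions in rules 1 to 3 being read in the current configuration:
\begin{enumerate}
\item a particle of kind $\kappa$ in cell $i$ creates a grain of $\kappa$-dust in cell $i-2$;
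\item it also creates a fire in cell $i$ if one of the cells $i+1,\dots,i+4$ holds a particle of kind $\kappa$ or a grain of $\kappa$-dust;
\item particles at distance at most $5$ from a fire are removed;
\item the remaining heads make one step of the machine, and the walkers that were already present move.
\end{enumerate}
If two particles of the same kind arrive in one cell, one of them is kept according to a fixed priority. This can only happen in an update where rule 2 applies. Walkers are never removed, and particles are never created. The dust emitted by a particle stays strictly on its left, so no particle triggers rule 2 by itself.

Call a trajectory of $G$ \emph{calm} if no fire is ever present or created.

\begin{lemma}
\label{lem:calm}
Consider a calm trajectory in which cells $p<p'$ initially hold particles of the same kind. Then these particles are signals, and the one in cell $p$ has been erased by time $p'-p$.
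\end{lemma}
\begin{proof}
By rule 2 we have $p'-p\ge5$. At time $1$ there is a grain of the same kind in cell $p'-2$. As long as the left particle exists, consider the position of this grain minus the position of that particle. At time $1$ this difference lies between $2$ and $p'-p-1$. At each step it decreases by at least $1$ and at most $4$. If the particle still existed at time $p'-p$, the difference would have taken a value in $\{1,2,3,4\}$, and a fire would have been created. In a calm trajectory, the only particles that disappear are the signals erased by a head.\qed
\end{proof}

The next lemma plays the role of lemma~\ref{lem:shield}.

\begin{lemma}
\label{lem:visits}
Consider any trajectory of $G$ from a configuration $x$, and let $i\in\Z$. Let $J$ be the set of times $t$ at which cell $i+2t$ holds a particle. Then $J$ has density $0$. If $J$ is infinite, then $x$ contains exactly one head and $T$ has an infinite branch recursive in $x$.
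\end{lemma}
\begin{proof}
Suppose first that there is a fire in some cell $j$ at some time $t_0$, and follow it through its mergers. A particle strictly on its right is removed unless it is at distance at least $6$. In that case it is still at distance at least $6-4-1=1$ on the right after the update. Hence every particle present at a time $t\ge t_0$ is in a cell $\le j+(t-t_0)$ or in a cell $>j+3(t-t_0)$. For large $t$, cell $i+2t$ is in neither region, so $J$ is finite.

Suppose now that the trajectory is calm and that $J$ is infinite. By lemma~\ref{lem:calm}, there is at most one head and at most one pebble of each number. These particles have speed at most $1$, so they contribute finitely many times to $J$. Therefore $x$ has signals arbitrarily far to the right. By lemma~\ref{lem:calm} again, every signal is eventually erased. So there is a head, and lemma~\ref{lem:machine} gives the branch.

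Let $h$ be the initial position of the head. A signal in a cell $p>h$ is still present at time $p-h$. By lemma~\ref{lem:calm}, the position $p'$ of the next signal satisfies $p'-h>2(p-h)$. The positions of the signals thus grow geometrically, and $J$ has density $0$.\qed
\end{proof}

\begin{proof}[of proposition~\ref{prop:reduction}]
In $\Phi(T)$, dust and fire are still species of walkers, with their steps decreased by $2$, and their sources are the particles. By lemma~\ref{lem:visits} and bounded convergence, particles fade on average from every configuration. By lemma~\ref{lem:fade}, so do all walkers. Integrating against an invariant measure, we see that each cell is almost surely empty under that measure. This proves the first claim.

A single signal in cell $2n$ never causes a fire. Under $\Phi(T)$ it is in cell $0$ at time $n$ with probability $1$. This proves the second claim.

If $T$ has no infinite branch, the sets $J$ of lemma~\ref{lem:visits} are always finite. Particles then fade from every configuration, and walkers do too by lemma~\ref{lem:fade}. So $\Phi(T)$ is ergodic.

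Finally, let $e_1,e_2,\dots$ be the codes of the nonempty nodes along an infinite branch. Put all pebbles and the head in cell $0$, with the head at the beginning of (P1). We choose the positions $0<p_1<p_2<\cdots$ of the signals by induction, each $p_n$ being an odd multiple of $2^{e_n}$. With signals at $p_1,\dots,p_n$, the machine erases them in turn and has erased the last one by some time $t_n$. Further signals on the right do not affect the run up to that time, because only cells $\le p_n$ are tested. Choose
\[p_{n+1}>p_n+3t_n+4,\]
and let $x$ be the resulting configuration, with no walkers.

We check that no trajectory of $G$ from $x$ has a first application of rule 2. The head and the pebbles are alone in their kinds. The dust of the first $n$ signals stays on the left of $p_n$. Up to time $t_n$, the later signals and their dust stay in cells $\ge p_{n+1}-3t_n>p_n+4$, and afterwards the $n$-th signal is gone. So all trajectories from $x$ are calm.

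The head needs at least $p_n$ steps to reach the $n$-th signal. Under $\Phi(T)$, this signal is therefore in cell $0$ or $1$ at time $\lfloor p_n/2\rfloor$, with probability $1$. The law from $x$ does not tend to $\delta_0$, and $\Phi(T)$ is not ergodic.\qed
\end{proof}

The alarm can also deal with misaligned code words, which lets us reduce the alphabet. The details are in appendix~\ref{app:binary}.

\begin{proposition}
\label{prop:binary}
Proposition~\ref{prop:reduction} holds with a PCA on $\{0,1\}^\Z$ whose transition probabilities are in $\{0,\frac12,1\}$.
\end{proposition}

\begin{proof}[of theorem~\ref{theo:main}]
The upper bounds follow from proposition~\ref{prop:upper}. For $d=1$, the lower bounds follow from proposition~\ref{prop:binary} applied to the trees $T_e$. For $d>1$, run independent copies of the same PCA on the lines parallel to the first axis. The probability of a cylinder is then a product of one-dimensional ones, so ergodicity and uniform ergodicity are unchanged. The marginal of an invariant measure on each line is invariant, so $\delta_0$ remains the only invariant measure.\qed
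\end{proof}

Sablik and Theyssier~\cite{ST} obtained an automaton whose equicontinuous points exist but are all non-recursive. Our last result is a counterpart for ergodicity.

\begin{proposition}
\label{prop:nonrec}
There is a non-ergodic one-dimensional PCA whose law tends to $\delta_0$ from every hyperarithmetical configuration, in particular from every recursive one, and from every shift-invariant initial law.
\end{proposition}
\begin{proof}
Let $T$ be a recursive tree with infinite branches but no hyperarithmetical one. Then $\Phi(T)$ is not ergodic. If the law from $x$ does not tend to $\delta_0$, then by lemma~\ref{lem:fade} particles do not fade from $x$. So one of the sets $J$ of lemma~\ref{lem:visits} is infinite for some trajectory from $x$. It follows that $x$ computes a branch, and is not hyperarithmetical. It also follows that $x$ contains exactly one head. The set of such configurations is null for every shift-invariant probability measure, and dominated convergence gives the last statement.\qed
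\end{proof}

\section{Open problems}

Theorem~\ref{theo:main} gives only upper bounds for $\unif$ and $\uniq$. Both classes are undecidable~\cite{BMM,torma}, and we have not determined whether they are $\Pi^0_2$-complete. The same question arises for ergodicity under positive rates, which is $\Pi^0_2$ by propositions~\ref{prop:support} and~\ref{prop:upper}.

Our proofs make dust vanish in probability only. Suppose instead that, from every configuration, each cell is almost surely in state $0$ from some time on. Does this imply uniform ergodicity? This would be a probabilistic form of the theorems of~\cite{GR,salo} that our arguments do not refute.

Finally, our signals keep exact time because updates are synchronous. For finite-range systems in continuous time on $\Z$, Mountford~\cite{mountford} proved that uniqueness of the invariant measure implies ergodicity, so theorem~\ref{theo:main} has no analogue there. We do not know whether ergodicity in continuous time is arithmetical in higher dimensions.

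\newpage
\appendix

\section{Proof of lemma~\ref{lem:fade}}
\label{app:fade}

\begin{proof}
Let $a<b$ be the steps of the species, put $k=b-a$, and fix $\e>0$. We choose three integers in turn. First take $w$ with $(k+1)k/w\le\e/2$. Two independent walks whose starting cells are congruent modulo $k$ meet almost surely, since their difference divided by $k$ is a lazy simple random walk. So there is $u$ such that, if they start at distance less than $w$, they meet within $u$ steps with probability at least $1-w^{-2}$. Finally take $n$ with $2(k+1)(1+uk)/\sqrt n\le\e/2$, and put $s=u+n$.

Fix a cell $i$ and a time $t>s$. Call \emph{old} the walkers present at time $t-s$, and condition on the trajectory up to time $t-s-1$. This fixes the positions of the old walkers but none of their steps. When several walkers arrive or are created in one cell, we consider that only one survives, an old one if possible, chosen by a fixed rule. We may then realise the chain by giving each old walker its own independent sequence of steps, which it uses as long as it survives.

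Cut $\Z$ into blocks of $w$ consecutive cells, and consider the old walkers from a block $B$ that survive $u$ steps. Their walks have not met. In each class modulo $k$, their number is thus at most one plus the number of pairs of walks from $B$ in that class that have not met. So their expected total number is at most $k+1$. They lie in $B+[ua,ub]$, and their last $n$ steps are independent of their survival so far and of their positions.

The probability that $n$ steps add up to $j$ is at most
\[q(j)=2^{-n}\binom{n}{\lfloor (j-na)/k\rfloor}.\]
Hence the probability that an old walker is in cell $i$ at time $t$ is at most
\[(k+1)\sum_B\ \max_{I_B}q,\qquad\text{where } I_B=i-B-[ua,ub].\]
The function $q$ has sum $k$. It is unimodal with maximum at most $1/\sqrt n$, so its total variation is at most $2/\sqrt n$. The maximum of $q$ on $I_B$ is at most its mean on the subinterval $i-B-ua$ plus its variation on $I_B$. These subintervals partition $\Z$, and each cell belongs to at most $1+uk$ of the intervals $I_B$. The probability is therefore at most
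\[(k+1)\Bigl(\frac kw+\frac{2(1+uk)}{\sqrt n}\Bigr)\le\e.\]

A walker in cell $i$ at time $t$ that is not old was created during the last $s$ steps. In that case a source was present at one of the times $t-s,\dots,t-1$ within some distance $R$ of $i$, where $R$ does not depend on $t$. Thus
\[\Pr(\text{walker in $i$ at time $t$})\le\e+\sum_{r=1}^{s}\ \sum_{|j-i|\le R}\Pr(\text{source in $j$ at time $t-r$}).\]
The double sum has a fixed number of terms, each of which tends to $0$, or tends to $0$ in Ces\`aro mean. As $\e$ is arbitrary, both statements follow.\qed
\end{proof}

\section{Proof of proposition~\ref{prop:binary}}
\label{app:binary}

\begin{proof}
Describe each nonempty state of $G$ by $n$ bits $b_1,\dots,b_n$. Some of them tell which objects are present and give the control state of the head. The others, one per species, give the recorded steps, and are $0$ for absent walkers. The code word of the state is $110\,b_10\,b_20\cdots b_n0$, of length $L=2n+3$. Call a configuration \emph{sparse} if its nonempty cells are at distance at least $L$ from each other. We first make all configurations sparse after one step, without changing the alphabet, and then encode them.

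\emph{A sparse variant.} Define $G'$ from $G$ by multiplying every displacement by $L$. Dust is created $2L$ cells to the left of its source, rule 2 inspects all cells from $i+1$ to $i+4L$, and rule 3 has range $5L$. Two more rules are applied in turn at the end of each update, before the coins are drawn:
\begin{enumerate}
\item[5.] each nonempty cell at distance less than $L$ from another nonempty cell has its content replaced by a single fire;
\item[6.] each fire with another fire at distance less than $L$ on its right is removed.
\end{enumerate}
The result is always sparse. Let $\Phi'$ be $G'$ followed by a shift of $2L$ cells to the left. We check lemma~\ref{lem:visits} for $G'$ and the cells $i+2Lt$.

In a calm trajectory, rules 5 and 6 never apply. The difference considered in lemma~\ref{lem:calm} decreases by between $L$ and $4L$ at each step, so that lemma holds with the time $(p'-p)/L$. The head only sees cells of its own class modulo $L$, where it runs the same machine, and it needs at least $(p-h)/L$ steps to reach cell $p$. So the calm case is unchanged.

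Suppose instead that a fire is present or created, and follow it. As before, rule 3 prevents particles on its right from crossing it. If rule 6 removes it, it begins a chain of fires with successive gaps less than $L$. By rule 5, no particle remains in the interval spanned by this chain. If the chain is finite, we go on with its last fire, which is not removed. If it is infinite, no particle remains on the right at all. In both cases, with the notation of lemma~\ref{lem:visits}, every particle at time $t$ is in a cell $\le j+L(t-t_0)$ or in a cell $>j+3L(t-t_0)$. So $J$ is finite.

The proof of proposition~\ref{prop:reduction} now applies to $\Phi'$, with two remarks. First, we apply lemma~\ref{lem:fade} to dust, whose sources are the particles, and then to fire, whose sources are the particles and the dust. Here a fire already in a cell where rule 5 acts counts as the same walker. Second, in the configurations that witness non-uniformity and non-ergodicity, we multiply all positions by $L$. All objects then stay on $L\Z$, and rules 5 and 6 never apply.

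\emph{Encoding.} For a sparse configuration $x$, obtain $\enc(x)\in\{0,1\}^\Z$ by writing the code word of $x_i$ from position $i$ on, for each nonempty cell $i$, and $0$ elsewhere. For any $y\in\{0,1\}^\Z$, let $\dec(y)_i$ be the state whose code word starts at position $i$ in $y$, or $0$ if there is none. In $\enc(x)$ the word $11$ occurs only at the start of the code words, so $\dec(\enc(x))=x$.

Let $\Psi$ act on $y$ by applying $\dec$, then one step of $\Phi'$, then $\enc$. Each output bit is either a deterministic local function of $y$ or a fair coin of its own, and which case holds is decided locally. So $\Psi$ is a two-state PCA with probabilities in $\{0,\frac12,1\}$. From time $1$ on, its trajectory from $y$ is the encoding of the trajectory of $\Phi'$ from $\dec(y)$. Convergence to $\delta_0$, plain or in Ces\`aro mean, therefore passes from $\Phi'$ to $\Psi$. The witnesses of non-uniformity and non-ergodicity for $\Phi'$ are sparse, so their encodings are witnesses for $\Psi$.\qed
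\end{proof}

\end{document}
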